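# Non-linear conductances of Galton–Watson trees: a short proof by convex comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayuso Ventura and Berger determined the asymptotic behavior of the $p$-conductances of a supercritical Galton–Watson tree, and of the concave recursions comparable to them. We give a short proof of their results, for both finite and infinite moments of order $q=\frac p{p-1}$. It rests on a comparison in the convex order between the normalized recursion and the martingale of the branching process, known for the linear conductance from the work of Hu, Shi and Rousselin. The proof gives explicit constants. It also closes the gap that Ayuso Ventura and Berger left between their upper and lower bounds for heavy-tailed offspring distributions.

## 1. Introduction and main results

Let $T$ be a Galton–Watson tree whose offspring variable $Z$ satisfies $Z\ge1$ and $m:=\mathbf E[Z]\in(1,\infty)$. We write $T_n$ for the tree cut at depth $n$, and $Z_n$ for the size of generation $n$. The martingale $W_n:=m^{-n}Z_n$ converges almost surely, and $W$ denotes its limit. Our purpose is to reprove the four main results of Ayuso Ventura and Berger [AB, §1.3] on the conductances of $T_n$.

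### 1.1. Non-linear conductances and concave recursions

Fix $p>1$, and put $s:=\frac1{p-1}$ and $q:=s+1$. Given $R_n>0$, assign the resistance $R_n^{-|v|}$ to the edge between $v\in T_n$ and its parent. In a $p$-resistive network, the $s$-th powers of resistances add in series, and conductances add in parallel. The $p$-conductance $C_n$ between the root and the leaves of $T_n$ is therefore the value at the root of the recursion
$$
B_n(u)=R_n\sum_{v\text{ child of }u}g\big(B_n(v)\big),\qquad B_n(u)=+\infty\ \text{ if }|u|=n, \tag{1.1}
$$
with $g(x)=x(1+x^s)^{-1/s}$.

As in [AB], we allow any concave $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$ such that, for some $\kappa_1,\kappa_2>0$,
$$
\frac{x}{(1+\kappa_1x^s)^{1/s}}\le g(x)\le\frac{x}{(1+\kappa_2x^s)^{1/s}}\qquad(x>0). \tag{1.2}
$$
We denote by $B_n$ the value of (1.1) at the root. The conductance $C_n$ is the case $\kappa_1=\kappa_2=1$.

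### 1.2. Main results

Set
$$
\theta_n:=mR_n,\qquad a_n:=\sum_{k=1}^n\theta_n^{-ks}.
$$
The four statements below contain, in this order, Theorem 1.6, Theorem 1.8, Proposition 1.9 and Theorem 1.10 of [AB].

#### 1.2.1. Finite moment of order $q$

**Theorem 1.1.** *Assume that $\mathbf E[Z^q]<\infty$. Then $\mathbf E[W^q]<\infty$ and, for any sequence $(R_n)$,*
$$
\big(\kappa_1\mathbf E[W^q]\,a_n\big)^{-1/s}\le\mathbf E[B_n]\le(\kappa_2a_n)^{-1/s}.
$$
*Moreover, $(a_n^{1/s}B_n)_{n\ge1}$ is tight in $(0,\infty)$.*

**Theorem 1.2.** *Assume that $\mathbf E[Z^q]<\infty$ and $\limsup_n\theta_n\le1$. Then $B_n/\mathbf E[B_n]\to W$ in $L^q$. If $R_n\equiv R\in(0,1/m]$, the convergence is also almost sure.*

**Proposition 1.3.** *Assume that $\mathbf E[Z^q]<\infty$, that $\kappa_g:=\lim_{x\downarrow0}x^{-q}(x-g(x))$ exists, and that $\theta_n\to\vartheta\in(0,1]$. Then $a_n^{1/s}\mathbf E[B_n]$ converges to a constant $\alpha_s(\vartheta)\in(0,\infty)$, and*
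$$
\alpha_s(1)=\big(s\kappa_g\mathbf E[W^q]\big)^{-1/s}.
$$

For $\vartheta<1$, the constant is given by (5.3).

#### 1.2.2. Infinite moment of order $q$

Let $\alpha\in(1,q]$ and let $L$ be slowly varying. We consider separately the following two hypotheses, for $x\ge 1$:
$$
\mathbf E[(Z\wedge x)^q]\ge c_1L(x)x^{q-\alpha}, \tag{1.3}
$$
$$
\mathbf E[(Z\wedge x)^q]\le c_2L(x)x^{q-\alpha}. \tag{1.4}
$$
Let $h$ be an increasing bijection of $(0,\infty)$ with $h(x)\sim L(1/x)x^{\alpha-1}$ as $x\downarrow0$, and define
$$
\delta_n:=\max\big(|\theta_n-1|,\tfrac1n\big),\qquad \gamma_n:=(\theta_n\wedge1)^n\,h^{-1}(\delta_n).
$$
Up to a bounded factor, this is the sequence $\gamma_n$ of [AB].

**Theorem 1.4.** *Assume that $\theta_n\in[1/K,K]$ for all $n$, for some $K>1$. There are constants $c,C>0$ such that:*

- *under (1.3), $\mathbf E[B_n]\le C\gamma_n$, and hence $\sup_n\mathbf P(B_n\ge t\gamma_n)\to0$ as $t\to\infty$;*
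- *under (1.4), $\mathbf E[B_n]\ge c\gamma_n$, and $\sup_n\mathbf P(B_n\le\varepsilon\gamma_n)\to0$ as $\varepsilon\downarrow0$.*

When $\theta_n\le1-\frac1n$, the lower bound of [AB] has $\tilde\gamma_n:=h^{-1}(1/n)(n\delta_n)^{1/s}\theta_n^n$ in place of $\gamma_n$, and its authors conjecture that $\gamma_n$ is the true order. Theorem 1.4 confirms this. Remark 6.1 checks that it implies their bound.

### 1.3. Earlier work and ideas of the proof

Linear conductances with critical exponential weights were studied by Addario-Berry, Broutin and Lugosi [ABL] on the binary tree, and by Chen, Hu and Lin [CHL] on Galton–Watson trees. The connection between concave recursions and non-linear conductances is due to Pemantle and Peres [PP].

Our starting point is that $B_n/\mathbf E[B_n]$ is smaller than $W_n$ in the convex order. This idea is not ours. The fact that a concave map reduces relative dispersion goes back to Fellman [F] and Jakobsson [J]. For $g(x)=x/(1+x)$ it was applied to tree recursions by Hu and Shi [HS, Lemma 3.1] and by Hu [H]. The closest work is that of Rousselin [R], who proves the comparison with the martingale for this $g$, on critical randomly weighted trees. His theorem covers the critical linear conductance when $\mathbf E[Z^2]<\infty$.

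We extend the comparison to every concave $g$ and add three short arguments.

1. Jensen's inequality under the size-biased law bounds $\mathbf E[B_n]$ from below, in all regimes at once (Section 4).
2. A second use of the convex order bounds the $L^1$ distance between $B_n/\mathbf E[B_n]$ and $W$, with no moment computation (Lemma 5.1).
3. A one-generation induction bounds the truncated moments of $W_n$, for light and heavy tails alike (Lemma 3.2).

Together these replace the flow estimates of [AB], its Marcinkiewicz–Zygmund bounds and regime-by-regime moment estimates, and its large deviation estimates for truncated trees. From [CHL, AB] we keep the upper bounds by Jensen's inequality and the linearization over the first $k$ generations. The interpolation between squares in Section 5.2 and the scheme of Section 6.1 follow [AB]. No result of these papers is used without proof.

### 1.4. Organisation of the paper

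Section 2 states the application to the critical random cluster model, which is derived in Appendix A. Section 3 contains the two preliminary estimates. Theorem 1.1 is proved in Section 4, Theorem 1.2 and Proposition 1.3 in Section 5, and Theorem 1.4 in Section 6.

## 2. The critical random cluster model on a quenched tree

The wired random cluster measure on $T_n$ gives an edge configuration the weight
$$
\mathtt p^{\#\text{open edges}}(1-\mathtt p)^{\#\text{closed edges}}\,\mathtt q^{\#\text{clusters}},
$$
all leaves being identified. Let $\pi_n$ be the probability, given $T$, that the root is connected to the leaves. For $\mathtt q=2$, this is the root magnetization of the Ising model with plus boundary condition. We recover [AB, Theorem 2.6].

**Corollary 2.1.** *Let $\mathtt q\in(0,2]$ and $\mathtt p=\frac{\mathtt q}{\mathtt q+m-1}$. Put*
$$
(s,\kappa)=\Big(1,\ \tfrac{2-\mathtt q}{2\mathtt q}(1-m^{-1})\Big)\ \text{ if }\mathtt q<2,\qquad (s,\kappa)=\Big(2,\ \tfrac1{12}(1-m^{-2})\Big)\ \text{ if }\mathtt q=2 .
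$$

- *If $\mathbf E[Z^{s+1}]<\infty$, then $n^{1/s}\pi_n\to\mathtt q^{-1}(s\kappa\,\mathbf E[W^{s+1}])^{-1/s}\,W$ almost surely and in $L^{s+1}$.*
- *If (1.3) and (1.4) hold with $q=s+1$, then $(\pi_n/h^{-1}(1/n))_{n\ge1}$ is tight in $(0,\infty)$.*

We do not revisit the other random cluster applications in [AB, §2].

## 3. Preliminaries

The function $g$ is non-decreasing and bounded, and $g(x)/x$ is non-increasing with limit $1$ at $0$. Setting $g(x)=x$ for $x<0$ makes $g$ concave on $\mathbb R$.

Fix $R>0$ and put $\theta:=mR$. Let $X_j$ be the root value of the recursion of depth $j$ with parameter $R$:
$$
X_0=\infty,\qquad X_{j+1}=R\sum_{|v|=1}g\big(X_j(v)\big).
$$
Here and below, the argument $(v)$ means that a quantity is computed in the subtree rooted at $v$. Thus $B_n=X_n$ when $R=R_n$. Inside proofs, $a_j$ stands for $\sum_{k=1}^j\theta^{-ks}$.

By induction, $X_j$ is non-increasing in $j$, and $0<X_j\le R\,g(\infty)Z_1$ for $j\ge1$. Put $b_j:=\mathbf E[X_j]$ and, for $j\ge1$, $\hat X_j:=X_j/b_j$. The branching property gives
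$$
b_{j+1}=\theta\,\mathbf E[g(X_j)]. \tag{3.1}
$$

### 3.1. Comparison with the martingale

For integrable $U,V$, write $U\preceq V$ if $\mathbf E[\phi(U)]\le\mathbf E[\phi(V)]$ for every convex $\phi:\mathbb R\to\mathbb R$. This order is preserved by sums of independent variables, as one sees by replacing one summand at a time. By conditioning, the number of summands may be an independent random variable.

**Proposition 3.1.** *For all $R>0$ and $j\ge1$, we have $\hat X_j\preceq W_j$.*

*Proof.* We first show that $Y_j:=g(X_j)/\mathbf E[g(X_j)]$ satisfies $Y_j\preceq\hat X_j$. Let $\phi$ be convex, with right derivative $\phi'$, and let $\mathbf P^*$ be the probability with density $\hat X_j$. Then
$$
\mathbf E[\phi(\hat X_j)]-\mathbf E[\phi(Y_j)]\ge\mathbf E\big[\phi'(Y_j)(\hat X_j-Y_j)\big]=\mathbf E^*\big[\phi'(Y_j)\,(1-Y_j/\hat X_j)\big].
$$
The last two factors are bounded non-decreasing functions of $X_j$, so their covariance under $\mathbf P^*$ is non-negative. The second has $\mathbf P^*$-mean zero. Hence the right-hand side is non-negative.

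Now $\hat X_1=W_1$. If $\hat X_j\preceq W_j$, then $Y_j\preceq W_j$, and by (3.1)
$$
\hat X_{j+1}=\frac1m\sum_{|v|=1}Y_j(v)\ \preceq\ \frac1m\sum_{|v|=1}W_j(v)=W_{j+1}.\qquad\square
$$

Suppose that $(W_j)$ is uniformly integrable. Then $W_j\preceq W$ by the conditional Jensen inequality. Also $W>0$ almost surely: $\mathbf P(W=0)<1$ is a fixed point of the generating function of $Z$, whose only fixed points in $[0,1]$ are $0$ and $1$. Thus, uniformly in $j\ge1$ and $R$,
$$
\hat X_j\preceq W,\qquad \mathbf P(\hat X_j\le\varepsilon)\le e\,\mathbf E\big[e^{-W/\varepsilon}\big]\xrightarrow[\varepsilon\downarrow0]{}0 . \tag{3.2}
$$

### 3.2. Truncated moments of the martingale

Let $\psi(x):=(x\wedge1)^s$. This function is non-decreasing, and $\psi(\lambda x)\le\lambda^s\psi(x)$ for $\lambda\ge1$. For $x>0$, set
$$
H(x):=\mathbf E[Z\psi(xZ)],\qquad H_j(x):=\mathbf E[W_j\psi(xW_j)]\le1 .
$$

**Lemma 3.2.** *Let $f:(0,\infty)\to(0,\infty)$ be such that $f(x)/x^\beta$ is non-decreasing for some $\beta>0$. If $H\le f$, there is a constant $A$ such that $H_j\le Af$ for all $j\ge0$.*

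*Proof.* Write $S:=W_{j+1}=\frac1m\sum_{i=1}^ZU_i$, where the $U_i$ are independent copies of $W_j$, independent of $Z$. Put $S':=S-U_1/m$ and $D:=(1-m^{-1/2})^{-1}$. Either $S\le U_1/\sqrt m$ or $S\le DS'$, so
$$
\psi(xS)\le\psi(xU_1/\sqrt m)+D^s\psi(xS').
$$
By symmetry, $H_{j+1}(x)=\mathbf E[\frac Zm U_1\psi(xS)]$. Since $U_1$ has mean one and is independent of $(Z,S')$, and since $S'\le S$, we get
$$
H_{j+1}(x)\le H_j(x/\sqrt m)+D^s\,\mathbf E[Z\psi(xS)].
$$
For $t\ge1$, distinguishing $S\le tZ$ from $S>tZ$ gives $Z\psi(xS)\le t^sZ\psi(xZ)+t^{-1}S\psi(xS)$. Therefore
$$
(1-D^s/t)\,H_{j+1}(x)\le H_j(x/\sqrt m)+(Dt)^sf(x).
$$
Fix $t$ so that $1-D^s/t>m^{-\beta/2}$. Then fix $A\ge1$ so that $Am^{-\beta/2}+(Dt)^s\le A(1-D^s/t)$. As $f(x/\sqrt m)\le m^{-\beta/2}f(x)$, the bound $H_j\le Af$ implies $H_{j+1}\le Af$. Finally, $H_0=\psi\le H\le f$ because $Z\ge1$. $\square$

If $\mathbf E[Z^q]<\infty$, take $f(x)=\mathbf E[Z^q]x^s$, divide by $x^s$ and let $x\downarrow0$. This gives the classical bound $\sup_j\mathbf E[W_j^q]<\infty$ (see [BD]). In particular, $\mathbf E[W^q]<\infty$ and (3.2) holds.

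## 4. Estimates on the mean when $\mathbf E[Z^q]<\infty$: proof of Theorem 1.1

Define
$$
r_j:=\mathbf E[g(X_j)]^{-s}-b_j^{-s},
$$
so that $r_0=g(\infty)^{-s}$. By (3.1), $b_{j+1}^{-s}=\theta^{-s}(b_j^{-s}+r_j)$. Since $b_0^{-s}=0$, this gives
$$
b_n^{-s}=\sum_{j=0}^{n-1}\theta^{-(n-j)s}\,r_j . \tag{4.1}
$$
We claim that, for all $j\ge0$ and $R>0$,
$$
\kappa_2\le r_j\le\kappa_1\mathbf E[W^q]. \tag{4.2}
$$
For $j=0$, this follows from (1.2) and $\mathbf E[W^q]\ge1$. Let $j\ge1$. By concavity,
$$
\mathbf E[g(X_j)]\le g(b_j)\le(b_j^{-s}+\kappa_2)^{-1/s},
$$
which is the lower bound in (4.2). For the upper bound, apply Jensen's inequality to the convex function $y\mapsto(1+y)^{-1/s}$, under the probability with density $\hat X_j$:
$$
\mathbf E[g(X_j)]\ge b_j\,\mathbf E\big[\hat X_j(1+\kappa_1X_j^s)^{-1/s}\big]\ge b_j\big(1+\kappa_1b_j^s\,\mathbf E[\hat X_j^q]\big)^{-1/s}.
$$
Thus $r_j\le\kappa_1\mathbf E[\hat X_j^q]$, and $\mathbf E[\hat X_j^q]\le\mathbf E[W^q]$ by (3.2).

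Inserting (4.2) in (4.1) gives $\kappa_2a_n\le b_n^{-s}\le\kappa_1\mathbf E[W^q]a_n$. Tightness follows from Markov's inequality and (3.2). $\square$

## 5. Convergence of the normalized recursion

In this section $\mathbf E[Z^q]<\infty$. For $j\ge1$, let
$$
\varepsilon_j:=1-\frac{\mathbf E[g(X_j)]}{b_j}=1-\frac{b_{j+1}}{\theta b_j}\in[0,1).
$$
We have $1+r_jb_j^s=(1-\varepsilon_j)^{-s}\ge1+s\varepsilon_j$. By Section 4, there is therefore a constant $C$, independent of $R$ and $j$, such that
$$
\varepsilon_j\le C/a_j . \tag{5.1}
$$

**Lemma 5.1.** *For $1\le k<n$,*
$$
\mathbf E|\hat X_n-W|\le2\,\mathbf E|W-W_k|+2\sum_{j=n-k}^{n-1}\varepsilon_j .
$$

*Proof.* Let $V:=m^{-k}\sum_{|v|=k}\hat X_{n-k}(v)$. Using $g(x)\le x$ in the first $k$ generations gives $X_n\le R^k\sum_{|v|=k}X_{n-k}(v)$, that is,
$$
V\ge\lambda\hat X_n,\qquad\lambda:=\frac{b_n}{\theta^kb_{n-k}}=\prod_{j=n-k}^{n-1}(1-\varepsilon_j).
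$$
Both $V$ and $\hat X_n$ have mean one, so
$$
\mathbf E|\hat X_n-V|=2\,\mathbf E[(\hat X_n-V)^+]\le2(1-\lambda)\le2\sum_{j=n-k}^{n-1}\varepsilon_j .
$$
Conditionally on $T_k$, (3.2) gives $V\preceq m^{-k}\sum_{|v|=k}W(v)=W$. Testing against the convex function $x\mapsto|x-W_k|$, we obtain $\mathbf E|V-W_k|\le\mathbf E|W-W_k|$. The triangle inequality concludes the proof. $\square$

### 5.1. Convergence in $L^q$

Let $(n,\theta)$ vary along any sequence with $n\to\infty$ and $\limsup\theta\le1$. Then $a_{n-k}\to\infty$ for each fixed $k$. By (5.1) and Lemma 5.1,
$$
\limsup\mathbf E|\hat X_n-W|\le2\,\mathbf E|W-W_k|.
$$
Letting $k\to\infty$ shows that $\hat X_n\to W$ in $L^1$.

Since $\mathbf E[\hat X_n^q]\le\mathbf E[W^q]$, Fatou's lemma gives $\mathbf E[\hat X_n^q]\to\mathbf E[W^q]$. Convergence in probability and convergence of the $L^q$ norms together imply convergence in $L^q$.

### 5.2. Almost sure convergence

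Fix $\theta\le1$ and let $\nu:=q\wedge2$. The von Bahr–Esseen inequality [vBE] states that $\mathbf E|\sum\xi_i|^\nu\le2\sum\mathbf E|\xi_i|^\nu$ for independent centered variables $\xi_i$ and $\nu\in[1,2]$. Applied conditionally on $T_k$, it gives
$$
\mathbf E|W-W_k|^\nu\le2m^{-k(\nu-1)}\,\mathbf E|W-1|^\nu .
$$
Taking $k=\lfloor n^{1/4}\rfloor$ in Lemma 5.1, we find
$$
\mathbf E|\hat X_n-W|\le C\big(m^{-k(\nu-1)/\nu}+k/a_{n-k}\big). \tag{5.2}
$$
If $\theta<1$, this is summable in $n$, so $\hat X_n\to W$ almost surely.

If $\theta=1$, then (5.2) is $O(n^{-3/4})$, so $\hat X_{\ell^2}\to W$ almost surely. For $\ell^2\le n\le(\ell+1)^2$, the monotonicity of $(X_n)$ and $(b_n)$ gives
$$
\lambda_\ell\hat X_{(\ell+1)^2}\le\hat X_n\le\lambda_\ell^{-1}\hat X_{\ell^2},\qquad\lambda_\ell:=\frac{b_{(\ell+1)^2}}{b_{\ell^2}}.
$$
By (5.1), $1\ge\lambda_\ell\ge1-C(2\ell+1)/\ell^2$, so $\lambda_\ell\to1$. This completes the proof of Theorem 1.2. $\square$

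### 5.3. Sharp asymptotics of the mean: proof of Proposition 1.3

Write $r_j=r_j(\theta)$. By (4.1), $\mathbf E[B_n]^{-s}/a_n$ is a weighted average of the numbers $r_j(\theta_n)$, which are bounded by (4.2):
$$
\frac{\mathbf E[B_n]^{-s}}{a_n}=\sum_{j=0}^{n-1}w_{n,j}\,r_j(\theta_n),\qquad w_{n,j}:=\frac{\theta_n^{js}}{\sum_{i=0}^{n-1}\theta_n^{is}} .
$$

Suppose that $\vartheta<1$. Each $r_j$ is continuous in $\theta$, by dominated convergence, and the weights are geometrically dominated for large $n$. The average thus converges to
$$
\alpha_s(\vartheta)^{-s}:=(1-\vartheta^s)\sum_{j\ge0}\vartheta^{js}r_j(\vartheta)\in(0,\infty). \tag{5.3}
$$

Suppose that $\vartheta=1$. Then $w_{n,j}\to0$ for each fixed $j$. It therefore suffices to show that $r_j(\theta)\to s\kappa_g\mathbf E[W^q]$ as $j\to\infty$ and $\theta\to1$ jointly. In this limit, $b_j\to0$ by Section 4, and $\hat X_j\to W$ in $L^q$ by Section 5.1. The function $\chi(x):=x^{-q}(x-g(x))$ is bounded by (1.2), and tends to $\kappa_g$ at $0$. Hence
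$$
\frac{\varepsilon_j}{b_j^s}=\mathbf E\big[\hat X_j^q\,\chi(b_j\hat X_j)\big]\to\kappa_g\mathbf E[W^q],
\qquad
r_j=\frac{(1-\varepsilon_j)^{-s}-1}{b_j^s}\to s\kappa_g\mathbf E[W^q].\qquad\square
$$

## 6. Estimates for heavy tails: proof of Theorem 1.4

Changing $h$ to an equivalent function changes $\gamma_n$ by a bounded factor [BGT, Theorem 1.5.12]. By Karamata's representation [BGT, Theorem 1.3.1], we may thus assume that $h(x)/x^\beta$ is non-decreasing, where $\beta:=\min(1,\frac{\alpha-1}2)$. For $\lambda\in(0,1]$, we then have
$$
h(\lambda x)\le\lambda^\beta h(x),\qquad h^{-1}(\lambda y)\ge\lambda^{1/\beta}h^{-1}(y). \tag{6.1}
$$

We first express the hypotheses in terms of $H$. Let $M(x):=x^s\,\mathbf E[(Z\wedge x^{-1})^q]$, so that $M(x)\ge x^{-1}\mathbf P(Z>1/x)$. A dyadic decomposition gives
$$
M(x)\le H(x)\le M(x)+\mathbf E[Z\mathbf 1_{\{Z>1/x\}}]\le M(x)+2\sum_{i\ge0}M(2^{-i}x).
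$$
For small $x$, (1.3) reads $M\ge ch$ and (1.4) reads $M\le Ch$. The function $H$ is positive, non-decreasing and bounded. Using (6.1), we conclude that:

- (1.3) implies $H\ge ch$ on any given bounded interval;
- (1.4) implies $H\le Ch$ on $(0,\infty)$.

By (1.2), the ratio of $1-g(x)/x$ to $\psi(x)$ stays between two positive constants. Also, $\mathbf E[\hat X_j\mid Z_1]=Z_1/m$. Proposition 3.1 and the conditional Jensen inequality therefore give, for $j\ge1$,
$$
\theta\,\mathbf E[g(b_jW_j)]\le b_{j+1}\le\theta\,\mathbf E[g(b_jZ/m)]. \tag{6.2}
$$

From now on we fix $n$, and write $\theta=\theta_n$, $\delta=\delta_n$ and $\sigma=\theta\wedge1$. Constants do not depend on $n$.

### 6.1. Upper bound

Assume (1.3). For $j\ge1$ we have $b_j\le b_1\le Kg(\infty)$, so (6.2) gives a constant $c\in(0,1]$ such that
$$
0<b_{j+1}\le\theta b_j\big(1-c\,h(b_j)\big).
$$
Let $N:=\lceil1/\delta\rceil\le n$ and $A:=2/(\beta c)$. We claim that $h(b_N)\le A\delta$.

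Suppose not. Then for $1\le j\le N$ we have $\theta\le1+\delta\le1+\frac c2h(b_j)$, and so $b_{j+1}\le b_j(1-\frac c2h(b_j))$. By (6.1),
$$
\frac1{h(b_{j+1})}\ge\frac{(1-\frac c2h(b_j))^{-\beta}}{h(b_j)}\ge\frac1{h(b_j)}+\frac1A .
$$
Since $1/h(b_1)\ge c\ge1/A$, this yields $1/h(b_N)\ge N/A\ge1/(A\delta)$, a contradiction.

Next, $b_{j+1}\le b_j$ and $b_{j+1}\le\theta b_j$, so $b_n\le\sigma^{n-N}b_N$. From $\sigma^{-1}\le\min(K,1+K\delta)$ and $N-1<1/\delta$, we get $\sigma^{-N}\le Ke^K$. Therefore
$$
b_n\le Ke^K\sigma^n\,h^{-1}(A\delta)\le Ke^KA^{1/\beta}\gamma_n .
$$
The bound on the probability is Markov's inequality.

### 6.2. Lower bound

Assume (1.4). By Lemma 3.2, there is $C\ge1$ such that $\mathbf E[g(xW_j)]\ge x(1-Ch(x))$ for all $x>0$ and $j\ge0$. Since $g$ is non-decreasing, (6.2) gives
$$
b_j\ge x\quad\Longrightarrow\quad b_{j+1}\ge\theta x\big(1-Ch(x)\big). \tag{6.3}
$$
This also holds for $j=0$, as $b_1=\theta g(\infty)$. Put $\eta:=\beta/(2CK)$ and $x_0:=h^{-1}(\eta\delta)$, so that $x_0\ge\eta^{1/\beta}h^{-1}(\delta)$.

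If $\theta\ge1+\frac1n$, then $\theta=1+\delta$ and $\theta(1-C\eta\delta)\ge1$. By (6.3), $b_j\ge x_0$ for all $j$.

If $\theta<1+\frac1n$, then $\delta=\max(1-\sigma,\frac1n)$. By (6.1) and the inequality $1-\sigma^\beta\ge\beta(1-\sigma)$,
$$
C\sum_{i<n}h(\sigma^ix_0)\le C\eta\delta\sum_{i<n}\sigma^{\beta i}\le C\eta\delta\min\Big(n,\frac1{\beta(1-\sigma)}\Big)\le\frac12 .
$$
By induction, (6.3) then gives, for $j\le n$,
$$
b_j\ge\sigma^jx_0\Big(1-C\sum_{i<j}h(\sigma^ix_0)\Big).
$$

In both cases, $b_n\ge\frac12\sigma^nx_0\ge\frac12\eta^{1/\beta}\gamma_n$.

Finally, Lemma 3.2 gives $\mathbf E[W_j\mathbf 1_{\{W_j\ge1/x\}}]\le H_j(x)\le C'h(x)$, so $(W_j)$ is uniformly integrable. The bound on $\mathbf P(B_n\le\varepsilon\gamma_n)$ now follows from (3.2). $\square$

**Remark 6.1.** Let $\theta_n\le1-\frac1n$, and put $x=h^{-1}(1/n)$ and $y=h^{-1}(\delta_n)\ge x$. Then
$$
\Big(\frac{\tilde\gamma_n}{\gamma_n}\Big)^s=\frac{h(y)y^{-s}}{h(x)x^{-s}}.
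$$
This is bounded if $\alpha<q$, by Potter's bounds [BGT, Theorem 1.5.6], and also if $\alpha=q$ and $L$ is non-decreasing. When $\alpha=q$, one may always replace $L(x)$ by $\inf_{z\ge x}L(z)$, which is non-decreasing and slowly varying. This preserves (1.4), whose left-hand side is non-decreasing, and it can only increase $\tilde\gamma_n$, up to a constant. So Theorem 1.4 implies the lower bounds of [AB] in every case.

## Appendix A. The random cluster recursion: proof of Corollary 2.1

We rederive the recursion of [AB, Proposition 2.1]. Let
$$
\Phi(x):=\frac{e^x-1}{e^x+\mathtt q-1},\qquad R:=\frac{\mathtt p}{\mathtt p+\mathtt q(1-\mathtt p)}=\frac1m .
$$
Let $S_u$ be the total weight of the configurations on the subtree of $u$, where a factor $\mathtt q$ is counted only for clusters containing neither $u$ nor a leaf. Let $S_u^0$ be the contribution of those in which $u$ is not connected to a leaf. At a leaf, $S_u=1$ and $S^0_u=0$.

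Put $D_u:=S_u+(\mathtt q-1)S_u^0$ and $B_n(u):=\log(S_u/S_u^0)$. The connection probability in the subtree of $u$ is $\pi(u)=(S_u-S_u^0)/D_u=\Phi(B_n(u))$. Summing over the states of the edges from $u$ to its children $v$,
$$
S_u=\prod_v\big((1-\mathtt p)D_v+\mathtt pS_v\big),\qquad S_u^0=\prod_v\big((1-\mathtt p)D_v+\mathtt pS_v^0\big).
$$
The ratio of the two factors indexed by $v$ is
$$
1+\frac{\mathtt qR\pi(v)}{1-R\pi(v)}=\exp\Phi^{-1}\big(R\pi(v)\big).
$$
Thus (1.1) holds with $g(x):=R^{-1}\Phi^{-1}(R\Phi(x))$, and $\pi_n=\Phi(B_n)$.

With $y=\Phi(x)$ and $P(y):=(1-y)(1+(\mathtt q-1)y)$, we have $g'(x)=P(y)/P(Ry)$. For $\mathtt q\le2$ and $y\in(0,1)$, the function $yP'(y)/P(y)$ has derivative
$$
\frac{\mathtt q-1}{(1+(\mathtt q-1)y)^2}-\frac1{(1-y)^2}<0 .
$$
So $g'$ is decreasing, and $g$ is strictly concave.

Expanding $g'$ at $0$, where $y\sim x/\mathtt q$, gives $x-g(x)\sim\kappa x^{s+1}$ with $(s,\kappa)$ as in the corollary. The function $g(x)^{-s}-x^{-s}$ is then continuous and positive, with positive finite limits at $0$ and $\infty$. This proves (1.2).

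Finally, $\Phi(x)/x$ is bounded and tends to $1/\mathtt q$ at $0$. The corollary follows from Theorem 1.2, Proposition 1.3 and Theorem 1.4 with $\theta_n\equiv1$. $\square$
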